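\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Res}{{\rm Res}\,}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\square$\medskip}

\begin{document}
\noindent
{\Large\bf The first Hirota equations and the quasi-polynomial tau-functions of the KP and MKP hierarchies}
\vskip 9mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In the theory created by Sato \cite{S} and developed in \cite{DJKM}, \cite{JM}, the KP hierarchy is an infinite system of bilinear equations for one function $\tau$ of $t=(t_1,t_2,\ldots)$. The first of them is
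\begin{equation}\label{hirota}
(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0,
\end{equation}
where the $D_j$ are Hirota derivatives. Writing $\p_j=\p/\p t_j$ and $\p=\p_1$, one deduces from (\ref{hirota}) the KP equation for $u=2\p^2\log\tau$:
\begin{equation}\label{KP}
3\p_2^2u-4\p\p_3u+\p^4u+3\p^2(u^2)=0 .
\end{equation}
The modified KP (MKP) hierarchy of Jimbo and Miwa \cite{JM} is a similar system for a sequence of functions $\tau_m$.

Kac and van de Leur proved (\cite{KL}, Theorem 16) that every polynomial tau-function of the KP hierarchy is a multiple of a shifted Jacobi--Trudi determinant
\begin{equation}\label{JT}
\det\big(s_{\lambda_i+j-i}(t+c_i)\big)_{1\le i,j\le k},
\end{equation}
and they described the polynomial tau-functions of the MKP and $n$-KdV hierarchies. A description by generating functions was given later in \cite{KRL}. These arguments use the $GL_\infty$-orbit of the vacuum, so they require all equations of the hierarchy and polynomiality in all variables.

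Some larger classes are also understood. Solutions with $\tau$ polynomial in $t_1$ were described by Krichever \cite{K1}, Shiota \cite{Sh2} and Wilson \cite{W}, by means of the Calogero--Moser system formed by the zeros of $\tau$. Haine, Horozov and Iliev \cite{HHI} described the points of the rational Grassmannian that give solutions rational in $e^{t_1}$. For exponentials with incommensurable frequencies, the zeros of $\tau$ no longer form a finite particle system. Wronskians supply many solutions of this kind \cite{MS}, \cite{Ko}, but we know of no earlier theorem that lists all of them. The finite sums of exponentials that solve (\ref{hirota}) make up the Hirota varieties of \cite{AFMS}, which were analysed for particular supports, such as simplices and cubes, in \cite{AFMS}, \cite{FM}.

By a quasi-polynomial in $t_1$ we mean a finite sum $\sum p_a(t_1)e^{at_1}$, where the $p_a$ are polynomials. The main result of this paper (Theorem \ref{TKP} in Section \ref{SKP}) describes all solutions of the single equation (\ref{hirota}) that are quasi-polynomials in $t_1$. The coefficients, and even the frequencies, may be arbitrary holomorphic functions of $t_2,t_3$. Up to a trivial factor, each such solution is a Wronskian of functions
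\[
\sum_a\alpha_a\,e^{\sum_j t_j\kappa_a^j}\,s_{M_a}(t^{\kappa_a}+c_a),
\]
where $t\mapsto t^\kappa$ is an explicit linear substitution. In particular it extends to a tau-function of the whole hierarchy. This is a counterpart, for quasi-polynomials, of Shiota's theorem \cite{Sh1} on theta functions that satisfy the KP equation. We obtain a parametrization without repetitions, and (\ref{JT}) is the case where all $\kappa_a=0$. The shifted Schur polynomials are needed even if $\tau$ has no polynomial part: Example \ref{exotic} is a finite sum of exponentials that solves (\ref{hirota}) and is not a soliton of the usual Grassmannian form.

In Section \ref{SMKP} we prove the corresponding result for MKP, from its two lowest equations, or from the lowest one alone for coprime tau-functions (Theorem \ref{TMKP}). Section \ref{SKdV} treats the $n$-KdV and modified $n$-KdV hierarchies.

The central step, in Section \ref{Swave}, is to construct a wave function that is rational in the spectral parameter. We use Chalykh's idea of applying the linear operator repeatedly in an invariant space of functions with prescribed poles. It was introduced for stationary Schr\"odinger operators, in connection with a formula of Berest, in \cite{C1} and \cite{CFV}, Section 3; see \cite{C2} for a version with exponentials. The condition at the poles is the one used by Krichever \cite{K2}. What has to be added here is an argument that works for a non-stationary operator whose dependence on $t_2$ is unknown.

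\section{The bilinear formulation of KP and MKP}\label{Sbil}

We write $x=t_1$, $t\cdot z=\sum_j t_jz^j$ and $[z]=(z,z^2/2,z^3/3,\ldots)$. The MKP hierarchy is the system
\begin{equation}\label{MKP}
\Res z^{k-\ell}\tau_k(t-[z^{-1}])\tau_\ell(t'+[z^{-1}])e^{(t-t')\cdot z}dz=0,\qquad k\ge\ell .
\end{equation}
For $k=\ell$ it is the KP hierarchy. For $k=\ell+1$ its two lowest equations are
\begin{align}
(D_1^2-D_2)\,\tau_{m+1}\cdot\tau_m&=0,\label{M1}\\
(D_1^3+3D_1D_2-4D_3)\,\tau_{m+1}\cdot\tau_m&=0.\label{M2}
\end{align}
A KP tau-function $\tau$ has the wave function
\[
w=\frac{\tau(t-[z^{-1}])}{\tau(t)}e^{t\cdot z}=Se^{t\cdot z},
\]
where $S=1+w_1\p^{-1}+\cdots$ is a pseudodifferential operator. Put $L=S\p S^{-1}$ and $B_j=(L^j)_+$. We use the following standard facts (see \cite{DJKM} and \cite{KL}, Sections 4 and 5). One has $\p_jw=B_jw$, and the operators $\p_j-B_j$ commute. If $\tau_m=\tau$ belongs to a solution of (\ref{MKP}), then $\psi=\tau_{m+1}/\tau_m$ satisfies $\p_j\psi=B_j\psi$ for all $j$. Multiplying all $\tau_m$ by the same factor $\exp\sum c_jt_j$ preserves (\ref{MKP}) and the $B_j$.

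The first two operators are
\begin{equation}\label{B}
B_2=\p^2+u,\qquad B_3=\p^3+\tfrac32u\p+\tfrac34\p(u)+\tfrac32\p\p_2(\log\tau),
\end{equation}
and these formulas make sense for any $\tau\neq0$. Let
\[
h(\tau)=\p^4\log\tau+6(\p^2\log\tau)^2+3\p_2^2\log\tau-4\p\p_3\log\tau .
\]
Direct computation shows that (\ref{hirota}) means $h(\tau)=0$, that (\ref{KP}) means $\p^2h(\tau)=0$, and that
\begin{equation}\label{comm}
[\p_2-B_2,\p_3-B_3]=-\tfrac12\,\p(h(\tau)).
\end{equation}
Likewise, (\ref{M1}) and (\ref{M2}) mean $\p_2\psi=B_2\psi$ and $\p_3\psi=B_3\psi$, for $\tau=\tau_m$ and $\psi=\tau_{m+1}/\tau_m$.

We now recall the Wronskian solutions. Let $\PP$ be the space of functions
\[
\phi=\Res f(z)e^{t\cdot z}dz,\qquad f\in\C(z),
\]
where the residues are summed over the finite poles. This identifies $\PP$ with $\C(z)/\C[z]$, and $\p$ with multiplication by $z$. Each $\phi\in\PP$ satisfies $\p_j\phi=\p^j\phi$ and is determined by its restriction to $t_2=t_3=\cdots=0$. Define $s_j$ and $t^\kappa$ by
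\[
e^{t\cdot z}=\sum_j s_j(t)z^j,\qquad t^\kappa_j=\sum_{n\ge j}\binom nj\kappa^{n-j}t_n ,
\]
so that $e^{t\cdot(\kappa+\zeta)}=e^{t\cdot\kappa}e^{t^\kappa\cdot\zeta}$. The principal part of $f$ at a pole $z=\kappa$ is that of $\alpha\zeta^{-M-1}e^{c\cdot\zeta}$, with $\zeta=z-\kappa$, for suitable $\alpha$, $M$ and $c=(c_1,\ldots,c_M)$. Hence the elements of $\PP$ are the finite sums $\sum_a\alpha_ae^{t\cdot\kappa_a}s_{M_a}(t^{\kappa_a}+c_a)$.

For a subspace $V\subset\PP$ with basis $\phi_1,\ldots,\phi_k$, let $\tau_V=W(\phi_1,\ldots,\phi_k)$ be the Wronskian in $x$. It is defined up to a constant factor, and $\tau_V=1$ for $V=0$. Explicitly,
\begin{equation}\label{tauV}
\tau_V=\det\Big(\p^{j-1}\sum_a\alpha_{ia}\,e^{t\cdot\kappa_a}s_{M_{ia}}(t^{\kappa_a}+c_{ia})\Big)_{1\le i,j\le k}.
\end{equation}
Let $P_V$ be the monic differential operator $f\mapsto W(\phi_1,\ldots,\phi_k,f)/\tau_V$. It is well known (\cite{MS}; \cite{KL}, Section 5) that $\tau_V$ is a KP tau-function with wave function $z^{-k}P_Ve^{t\cdot z}$, so that
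\begin{equation}\label{inter}
(\p_j-B_j)P_V=P_V(\p_j-\p^j).
\end{equation}
It is also known that the $\tau_{V_m}$ satisfy (\ref{MKP}) whenever $V_m\subset V_{m+1}$ has codimension one for each $m$.

\begin{definition}
A finite-dimensional subspace $V\subset\PP$ is called reduced if it contains no function $e^{t\cdot\kappa}$, $\kappa\in\C$.
\end{definition}

If $e^{t\cdot\kappa}\in V$, then row operations in the Wronskian give
\begin{equation}\label{reduce}
\tau_V={\rm const}\cdot e^{t\cdot\kappa}\,\tau_{(\p-\kappa)V}.
\end{equation}
So any $V$ can be replaced by a reduced space, at the cost of the exponential of a linear form.

\section{Quasi-polynomials and the KP equation}\label{Squasi}

We work in three settings, labelled by the set $J$ of times other than $t_1$. If $J=\{2\}$ or $J=\{2,3\}$, then $K$ is the field of meromorphic functions of the $t_j$, $j\in J$, on a domain $\Omega$, and the remaining times are set to $0$. If $J=\{2,3,\ldots\}$, then $K$ is the field of fractions of $\C[[t_2,t_3,\ldots]]$. In each case, an element of $K$ killed by all $\p_j$, $j\in J$, lies in $\C$. Let
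\[
\E=\bigoplus_{a\in K}K[x]e^{ax}\ \supset\ \E_0=\bigoplus_{a\in\C}K[x]e^{ax},
\]
and let $\F\supset\F_0$ be their fields of fractions. We call the exponents $a$ frequencies. Note that $\E_0=K\otimes_\C\PP$, and that $\p_j-\p^j$ acts on this space as $\p_j\otimes1$.

\begin{lemma}\label{Lpoint}
Let $\tau$ be holomorphic on $\C\times\Omega$ and a quasi-polynomial in $x$ at each point of $\Omega$. Then $\tau\in\E$ after shrinking $\Omega$.
\end{lemma}
\begin{proof}
We may assume $\tau\ne0$. At a point of $\Omega$, the determinant $d_n=\det(\p^{i+j}\tau)_{0\le i,j\le n}$ vanishes identically in $x$ if and only if $\tau,\p\tau,\ldots,\p^n\tau$ are linearly dependent. The analytic subsets on which this happens cover $\Omega$. By Baire's theorem $d_n=0$ for some $n$, which we take minimal. Shrink $\Omega$ so that $d_{n-1}$ has no zeros on $\{x_0\}\times\Omega$ for some $x_0$. By Cramer's rule, $\tau$ satisfies a monic differential equation in $x$ whose coefficients are holomorphic functions on $\Omega$. After shrinking again, its characteristic roots are holomorphic and have constant multiplicities.
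\end{proof}

We expand elements of $\F$ both at infinity and at their poles.

Fix a total order on the additive group $K$, and order the monomials $x^me^{ax}$ first by $a$ and then by $m$. The field $\F$ embeds in the field of Hahn series $\sum_af_a(x)e^{ax}$, $f_a\in K((x^{-1}))$, in decreasing monomials, on which the derivations act termwise. Thus each $f\ne0$ has a leading term. We write $f=O(x^m)$ if all monomials of $f$ are $\le x^m$, and $f=o(1)$ if all are $<1$. For operators this notation applies to each coefficient. Reversing the order on $K$, but not on the powers of $x$, gives the {\it opposite expansion}, which has the same properties. The following facts are read off from the series.
\begin{itemize}
\item If $\p f=af$ with $a\in K$, then $f\in Ke^{ax}$. For any $f\neq0$ one has $\p\log f=O(1)$ and $\p^2\log f=O(x^{-2})$.
\item On $\F_0$, the derivations $\p,\p_j$ do not raise the leading monomial, and $\p$ maps $O(1)$ into $o(1)$. Hence pseudodifferential operators with $O(1)$ coefficients in $\F_0$ commute modulo $o(1)$.
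\end{itemize}
We call $\tau\in\E$ {\it normalized} if its leading term is $x^d$ for some $d$. This can be achieved by dividing by $ce^{ax}$, $c,a\in K$, which does not change $u$.

Any finite subset of $\E$ lies in a ring $A=\bigoplus_{a\in\Gamma}K[x]e^{ax}$, where $\Gamma\subset K$ is a finitely generated group; for subsets of $\E_0$ we take $\Gamma\subset\C$. This is a ring of Laurent polynomials over $K[x]$, so it is factorial. The Newton polytope of $f\in A$ is the convex hull of its frequencies in $\Gamma\otimes\mathbb{R}$. Newton polytopes add under multiplication.

Let $p$ be a prime element of $A$. It does not divide $\p p$. Indeed, if $\p p=cp$, then Newton polytopes and degrees in $x$ show that $c\in K$, so $p\in Ke^{cx}$ is a unit. Let $k_p$ be the field of fractions of $A/(p)$. The Taylor homomorphism
\[
f\mapsto\sum_{n\ge0}(\p^nf\bmod p)\,\frac{\xi^n}{n!}
\]
sends $p$ to a series of order one. It therefore embeds the field of fractions of $A$ in $k_p((\xi))$, preserving orders at $p$, and it takes $\p$ to $d/d\xi$. The derivation $\p_j-(\p_jp/\p p)\p$ kills $p$, so it induces a derivation $\delta_j$ of $k_p$. With $v_j=(\p_jp/\p p)\bmod p$ we get
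\[
\p_j\sum c_n\xi^n=\sum\delta_j(c_n)\xi^n+v_j\sum nc_n\xi^{n-1}.
\]
Put $v=v_2$ and $\dot c=\delta_2(c)$. In analytic terms, $\xi=x-x_0(t_2,\ldots)$ at a zero $x_0$ of $p$, and $v=-\p_2x_0$. If $p^n$ exactly divides $\tau$, then $2\p^2\log\tau+2n\xi^{-2}$ is regular.

\begin{definition}
A non-zero $\tau\in A$ satisfies the locus condition if it is square-free and, at each of its prime factors, $u=2\p^2\log\tau$ has the expansion
\begin{equation}\label{locus}
u=-2\xi^{-2}+u_0+u_1\xi+\cdots\qquad\text{with}\quad\dot v=2u_1 .
\end{equation}
\end{definition}

\begin{lemma}\label{Lpoles}
Let $J\supset\{2,3\}$, and let $u$ be a solution of (\ref{KP}) in the field of fractions of $A$. Then (\ref{locus}) holds at each pole of $u$, and
\[
u=g+2\p^2\log\tau,\qquad \tau\in A,\quad g\in K[x],\quad\deg g\le2 .
\]
In particular, if $\tau\in A$ and $2\p^2\log\tau$ solves (\ref{KP}), then $\tau$ satisfies the locus condition.
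\end{lemma}
\begin{proof}
At a pole of $u$ of order $n$, the last two terms of (\ref{KP}) have poles of orders $n+4$ and $2n+2$, and the first two have poles of order at most $n+2$. Hence $n=2$. Write $u=\sum u_i\xi^i$. The coefficient of $\xi^{-6}$ in (\ref{KP}) is $120u_{-2}+60u_{-2}^2$, so $u_{-2}=-2$. The coefficient of $\xi^{-5}$ is then $-120u_{-1}$, so $u_{-1}=0$. The coefficient of $\xi^{-3}$ is now $12\dot v-24u_1$. This proves (\ref{locus}).

Let $\tau$ be the product of the primes at which $u$ has a pole. Then $g=u-2\p^2\log\tau$ has no poles, so $g\in A$. If the largest frequency $a$ of $g$ were positive, it would be the largest frequency in the expansion of $u$, and the frequency $2a$ would occur in $\p^2(u^2)$ and in no other term of (\ref{KP}). The opposite expansion excludes negative frequencies in the same way. So $g\in K[x]$. If $\deg g=n\ge3$, the monomial $x^{2n-2}$ occurs in $\p^2(u^2)$ and in no other term.
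\end{proof}

\begin{lemma}\label{Lconst}
Let $J=\{2,3\}$. If $\tau\in\E$ is normalized and $u=2\p^2\log\tau$ solves (\ref{KP}), then $\tau\in\E_0$ and $h(\tau)=0$.
\end{lemma}
\begin{proof}
Write $\tau=\sum_{a\le0}f_a(x)e^{ax}$. Suppose that some frequency is not constant, and let $b$ be the largest such. Expanding the logarithm, we see that the frequencies of $u$ are sums of frequencies of $\tau$, that those exceeding $b$ are constant, and that the components of $u$ of frequencies $0$ and $b$ are
\[
U_0=2\p^2\log f_0,\qquad U=2\p^2(e^{bx}f_b/f_0)\ne0 .
\]
Two negative frequencies of $u$ cannot add up to $b$, since both would be constant. So the component of (\ref{KP}) of frequency $b$ is
\[
3\p_2^2U-4\p\p_3U+\p^4U+6\p^2(U_0U)=0 .
\]
Let $cx^me^{bx}$ be the leading term of $U$. The coefficient of $x^{m+2}e^{bx}$ in this equation is $3c(\p_2b)^2$, so $\p_2b=0$. The coefficient of $x^{m+1}e^{bx}$ is then $-4cb\,\p_3b$, so $\p_3b=0$. This contradicts the choice of $b$, hence $\tau\in\E_0$.

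Since $\tau$ is normalized, its logarithmic derivatives are $o(1)$, and so is $h(\tau)$. As $\p^2h(\tau)=0$, we get $h(\tau)=0$.
\end{proof}

\section{The wave function}\label{Swave}

In this section $J$ is any of the three sets, and all frequencies are constant. For $u\in\F_0$ put
\[
H=\p_2-\p^2-u,\qquad H_z=H-2z\p ,
\]
so that $H(\chi e^{t\cdot z})=(H_z\chi)e^{t\cdot z}$. We let $H_z$ act on $\F_z=\F_0\otimes_KK(z)$. An element $\eta\in\F_z$ has two expansions in the monomials $x^me^{ax}$, with coefficients in $K(z)$. It also expands in powers of $z^{-1}$, with coefficients in $\F_0$. We denote by $\deg_z\eta$ the highest power of $z$ that occurs and by $\bar\eta$ its coefficient. A monomial that occurs in an expansion of $\bar\eta$ occurs in the same expansion of $\eta$.

\begin{lemma}\label{Luniq}
If $0\ne\eta\in\F_z$ and $H_z\eta=-(2az+a^2)\eta$ with $a\in\C$, then $\bar\eta\in Ke^{ax}$. In particular, $H_z\eta=0$ and $\eta=o(1)$ imply $\eta=0$.
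\end{lemma}
\begin{proof}
The highest power of $z$ in the equation gives $\p\bar\eta=a\bar\eta$.
\end{proof}

Suppose that $u=-2\xi^{-2}+u_0+u_1\xi+\cdots$ at a prime $p$, and let $\chi=\alpha\xi^{-1}+\beta+\gamma\xi+\cdots$. With $\tilde v=v-2z$ one finds
\begin{equation}\label{local1}
H_z\chi=(2\beta-\tilde v\alpha)\xi^{-2}+\alpha'\xi^{-1}+\beta'+\cdots,
\end{equation}
where $\alpha'=\dot\alpha+2\gamma-u_0\alpha$ and $\beta'=\dot\beta+\tilde v\gamma-u_1\alpha-u_0\beta$. Consequently
\begin{equation}\label{local2}
2\beta=\tilde v\alpha\quad\Longrightarrow\quad 2\beta'-\tilde v\alpha'=(\dot v-2u_1)\alpha .
\end{equation}

\begin{proposition}\label{Pwave}
Let $\tau\in\E_0$ satisfy the locus condition, and let $u=2\p^2\log\tau$. Then there is a unique $\chi\in\F_z$ such that $H_z\chi=0$ and $\chi=1+o(1)$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{Luniq}. For existence, assume that $\tau$ is normalized, with leading term $x^d$. Let $A_z=A\otimes_KK(z)$; primes of $A$ remain prime in this factorial ring. By (\ref{local1}) and (\ref{local2}), if $\chi$ and $H_z\chi$ lie in $\tau^{-1}A_z$, then so does $H_z^2\chi$.

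Let $\Delta$ be the Newton polytope of $\tau$. Let $\Q$ consist of all $\chi=f/\tau$, $f\in A_z$, such that $H_z\chi\in\tau^{-1}A_z$, the frequencies of $f$ lie in $2\Delta$, and $\deg_xf\le2\deg_x\tau$. This is a finite-dimensional vector space over $K(z)$, and it contains $\tau$. If $\chi\in\Q$ and $H_z\chi=f'/\tau$, then
\[
f'\tau=(D_2-D_1^2-2zD_1)f\cdot\tau .
\]
The right-hand side has frequencies in $3\Delta$ and degree at most $3\deg_x\tau$ in $x$. Hence $f'$ obeys the same bounds as $f$, and $H_z\Q\subset\Q$.

In either expansion, if $\eta$ has leading term $cx^me^{ax}$, then
\begin{equation}\label{lead}
H_z\eta=\big(\p_2c-(2az+a^2)c\big)x^me^{ax}+\text{lower terms}.
\end{equation}
We will also use that $\deg_z\p_2c\le\deg_zc$ for $c\in K(z)$.

{\it Step 1: $\Q$ contains an element with leading term $1$.} We show, by descending induction on $m=d,\ldots,0$, that $\Q$ contains an element $\chi$ with leading term $x^m$ and $\deg_z\chi\le0$. For $m=d$ take $\tau$. If $\chi=x^m+cx^{m-1}+\cdots$ is such an element and $m>0$, then, since $u=O(x^{-2})$,
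\[
H_z\chi=(\p_2c-2mz)x^{m-1}+\text{lower terms}.
\]
Here $\deg_z(\p_2c-2mz)=1$ and $\deg_zH_z\chi\le1$. Dividing $H_z\chi$ by $\p_2c-2mz$ gives the next element.

{\it Step 2: such an element can be chosen with no negative frequency in its opposite expansion.} The non-zero elements of $\Q$ have only finitely many leading monomials in each expansion. Among the $\chi\in\Q$ with leading term $1$, choose one whose leading monomial in the opposite expansion is least for the opposite order. Let $cx^me^{bx}$ be the corresponding term, so that $b$ is the smallest frequency in that expansion. If $b\ne0$, then
\[
\lambda=\p_2c/c-2bz-b^2
\]
has degree $1$ in $z$, so it is not zero. By (\ref{lead}), $H_z\chi=o(1)$, so $\chi-\lambda^{-1}H_z\chi$ still has leading term $1$. By (\ref{lead}) again, its leading monomial in the opposite expansion is lower than that of $\chi$. This contradiction shows that $b=0$.

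{\it Step 3: $H_z\chi=0$.} Let $\Q'$ be the subspace of those $\eta\in\Q$ that are $o(1)$ and have no negative frequency in their opposite expansion. It is stable under $H_z$ and contains $H_z\chi$. Suppose that $\Q'\neq0$. Choose $0\neq\eta\in\Q'$ with the least leading monomial, scaled so that its leading term is $x^me^{ax}$. By (\ref{lead}) and minimality, $H_z\eta+(2az+a^2)\eta=0$. By Lemma \ref{Luniq}, the monomial $e^{ax}$ occurs in both expansions of $\eta$. The first expansion gives $a<0$, and the opposite one gives $a\ge0$. Hence $\Q'=0$.
\end{proof}

We now pass from $\chi$ to a Wronskian. The passage from a factorization of a constant coefficient operator to a Wronskian is the usual one for the rational Grassmannian (cf. \cite{BHY}, \cite{HHI}); the point is to obtain the factorization. For a differential operator $P=\sum p_i\p^i$ we write $P(z)=\sum p_iz^i$.

\begin{proposition}\label{PDarboux}
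Let $\tau\in\E_0$ satisfy the locus condition, and let $B_2=\p^2+2\p^2(\log\tau)$. Suppose that for each $j\in J\setminus\{2\}$ there is $B_j\in\F_0[\p]$ such that $B_j=\p^j+o(1)$ and $[\p_j-B_j,H]=0$. Then $\tau=ce^{ax}\tau_V$ for some $c\in K$, $a\in\C$ and some reduced $V\subset\PP$.
\end{proposition}
\begin{proof}
Take $\chi$ from Proposition \ref{Pwave}. For $j\in J$ write $(\p_j-B_j)(\chi e^{t\cdot z})=\eta e^{t\cdot z}$. Then $H_z\eta=0$ and $\eta=o(1)$, so $\eta=0$.

Let $q\in K[z]$ be a monic polynomial of least degree $k$ such that $q\chi\in\F_0[z]$, and define $P$ by $P(z)=q\chi$. Since $\bar\chi\in K$ and $\chi=1+o(1)$, we have $\deg_z\chi=0$ and $\bar\chi=1$. So $P$ is monic of order $k$, and $P=q(\p)+o(1)$. The identity
\[
(\p_j-B_j)(Pe^{t\cdot z})=(\p_jq)\chi e^{t\cdot z}
\]
shows that $(\p_jq)\chi\in\F_0[z]$. By minimality $\p_jq=0$, and it follows that
\begin{equation}\label{interP}
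(\p_j-B_j)P=P(\p_j-\p^j),\qquad j\in J.
\end{equation}

The locus condition does not change when $\p_2$ is replaced by $-\p_2$. The same construction, applied to this one derivation, gives a monic $\tilde q\in K[z]$ with $\p_2\tilde q=0$, and an operator $\tilde P=\tilde q(\p)+o(1)$ with
\[
(-\p_2-\p^2-u)\tilde P=\tilde P(-\p_2-\p^2).
\]
Taking formal adjoints, $\tilde P^*H=(\p_2-\p^2)\tilde P^*$. Therefore $R=\tilde P^*P-\tilde q(-\p)q(\p)$ commutes with $\p_2-\p^2$, and $R=o(1)$. Lemma \ref{Luniq}, with $u=0$ and $\eta=R(z)$, gives $R=0$.

Thus the ideal of all $r\in K[z]$ such that $r(\p)=TP$ for some $T\in\F_0[\p]$ is non-zero. It is stable under each $\p_j$, because by (\ref{interP})
\[
(\p_jr)(\p)=\big((\p_j-\p^j)T-T(\p_j-B_j)\big)P,
\]
and the first factor lies in $\F_0[\p]$. Hence its monic generator $r$ lies in $\C[z]$.

Let $N$ be the kernel of $r(\p)=TP$ in $\PP$; it has dimension $n=\deg r$. An operator of order $m$ has at most $m$ solutions in $\F_0$ that are independent over $K$. Since $P$ maps $K\otimes N$ into the kernel of $T$, which has order $n-k$, the kernel of $P$ in $K\otimes N$ has dimension exactly $k$. By (\ref{interP}) this kernel is stable under $\p_j\otimes1$ for all $j\in J$. Its reduced echelon basis, relative to a basis of $N$, therefore has constant coordinates. So the kernel is $K\otimes V$ with $V\subset N$, and $P=P_V$.

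The coefficient of $\p^{k-1}$ in $P_V$ is $-\p\log\tau_V$. Comparing the coefficients of $\p^k$ in (\ref{interP}) for $j=2$ gives $u=2\p^2\log\tau_V$. Hence $\tau/\tau_V=ce^{ax}$, and $a\in\C$ because this quotient lies in $\F_0$. By (\ref{reduce}) we may take $V$ reduced.
\end{proof}

\section{Quasi-polynomial solutions of KP}\label{SKP}

We first show that the space $V$ can be recovered from the first two variables. Put $u_V=2\p^2\log\tau_V$.

\begin{proposition}\label{Punique}
(a) If $V,V'$ are reduced and $u_V=u_{V'}$ for $t_3=t_4=\cdots=0$, then $V=V'$.\\
(b) If $V$ is reduced, then $u_V$ is independent of $t_n$ if and only if $\p^nV\subset V$. For $n=2,3$ it suffices to have independence for $t_4=t_5=\cdots=0$.
\end{proposition}
\begin{proof}
(a) Take $J=\{2\}$. The operator $P_V$ is a product of factors $\p-\p(\log f)$ with $f\in\F_0$. So $P_V=q_V(\p)+o(1)$ for a monic $q_V\in K[z]$. By (\ref{inter}) we have $H_zP_V(z)=0$, and the coefficient of the monomial $1$ gives $\p_2q_V=0$. Thus $q_V\in\C[z]$, and Lemma \ref{Luniq} yields
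\[
P_V(z)/q_V(z)=P_{V'}(z)/q_{V'}(z).
\]
Since $V$ and $V'$ are reduced, $P_V(\kappa)$ and $P_{V'}(\kappa)$ are non-zero for every $\kappa\in\C$. Comparing the orders of the poles, we get $q_V=q_{V'}$. Hence $P_V=P_{V'}$ and $V=V'$.

(b) The translation $t_n\mapsto t_n+\epsilon$ replaces $V$ by $e^{\epsilon\p^n}V$, which is again reduced. Now apply (a).
\end{proof}

\begin{theorem}\label{TKP}
(a) Let $\Omega\subset\C^2$ be a domain. Let $\tau\ne0$ be a holomorphic function on $\C\times\Omega$ which is a quasi-polynomial in $t_1$ for each $(t_2,t_3)\in\Omega$. Then $u=2\p^2\log\tau$ satisfies the KP equation (\ref{KP}) if and only if
\begin{equation}\label{uV}
u=u_V(t_1,t_2,t_3,0,0,\ldots)
\end{equation}
for a reduced space $V\subset\PP$, and this space is unique. In that case, near each point of $\Omega$ at which $\tau$ does not vanish identically in $t_1$,
\[
\tau=e^{\rho}\,\tau_V(t_1,t_2,t_3,0,0,\ldots),\qquad\p^2\rho=0,
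\]
with $\tau_V$ given by (\ref{tauV}). Equation (\ref{hirota}) holds if and only if, moreover, $3\p_2^2\rho=4\p\p_3\rho$.\\
(b) Let $u$ be a solution of (\ref{KP}) which is a quotient of two holomorphic functions on $\C\times\Omega$, both quasi-polynomials in $t_1$. Suppose that, for $(t_2,t_3)$ in a dense subset of $\Omega$, $u$ tends to $0$ as $t_1\to\infty$ along the rays of some sector. Then $u$ has the form (\ref{uV}).\\
(c) Let $0\neq\tau\in\C[[t_1,t_2,\ldots]]$ be killed by $r(\p)$ for some non-zero $r\in\C[z]$. Then $\tau$ is a tau-function of the KP hierarchy if and only if
\[
\tau=c_0\exp\Big(\sum_{j\geq1}c_jt_j\Big)\,\tau_V
\]
for some constants $c_j$ and a reduced space $V\subset\PP$, which is unique.
\end{theorem}
\begin{proof}
The ``if'' statements were recalled in Section \ref{Sbil}, and uniqueness is Proposition \ref{Punique}.

(a) By Lemma \ref{Lpoint} we may shrink $\Omega$ and assume that $\tau\in\E$. Replace $\tau$ by its normalization. By Lemmas \ref{Lpoles} and \ref{Lconst}, it lies in $\E_0$, satisfies the locus condition, and has $h(\tau)=0$. The operator $B_3$ of (\ref{B}) is $\p^3+o(1)$, and $\p_3-B_3$ commutes with $H$ by (\ref{comm}). Proposition \ref{PDarboux} gives (\ref{uV}), which extends to the original domain by analytic continuation. The remaining statements follow, since $h(e^\rho\tau_V)=3\p_2^2\rho-4\p\p_3\rho$ when $\p^2\rho=0$.

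(b) By Lemmas \ref{Lpoint} and \ref{Lpoles}, $u=g+2\p^2\log\tau$ on a smaller domain, where $\tau\in\E$ and $g$ is a polynomial in $x$. Fix a generic point $(t_2,t_3)$. On all but finitely many rays, one exponential in $\tau$ dominates the others, and $\p^2\log\tau$ tends to $0$. Hence $g=0$, and (a) applies.

(c) Take $J=\{2,3,\ldots\}$. Then $\tau\in\E_0$, and it satisfies the locus condition by Lemma \ref{Lpoles}. The coefficients of $S$ are derivatives of $\tau$ divided by $\tau$, so they are $O(1)$. Hence $L=\p+o(1)$ and $B_j=\p^j+o(1)$. Proposition \ref{PDarboux} gives $\tau=ce^{ax}\tau_V$ with $c\in K$ and $a\in\C$.

The wave functions of $\tau$ and $\tau_V$ differ by the factor
\[
\gamma(z)=e^{-a/z}\,c(t-[z^{-1}])/c(t),
\]
which does not depend on $x$. So the two Lax operators coincide, and both wave functions satisfy $\p_jw=B_jw$. Hence $\p_j\gamma=0$ for all $j$. This means that $\p_jc/c$ is invariant under $t\mapsto t-[z^{-1}]$. Expanding in $z^{-1}$, we see by induction on $n$ that $\p_jc/c$ is killed by every $\p_n$, so it is a constant.
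\end{proof}

\begin{remark}\rm
The formula (\ref{JT}) of Kac and van de Leur is a special case. If $\tau$ in (c) is a polynomial, then $\p^nV\subset V$ for all large $n$, by Proposition \ref{Punique}(b). If an element of $V\subset\C(z)/\C[z]$ had a pole at $\kappa\ne0$, multiplying it by a suitable polynomial divisible by a high power of $z$ would give $e^{t\cdot\kappa}\in V$. So $V$ has a basis $s_{M_i}(t+c_i)$ with $M_1>\cdots>M_k>0$. The exponential factor must then be trivial, and $\tau_V$ is (\ref{JT}) with $\lambda_i=M_i-k+i$.
\end{remark}

One might expect that a solution which is a sum of pure exponentials always comes from a space $V$ spanned by sums of the functions $e^{t\cdot\kappa}$. These are the Grassmannian solitons of \cite{Ko}, and the parametrizations in \cite{AFMS}, \cite{FM} are of this type. The next example shows that there are other solutions.

\begin{example}\label{exotic}\rm
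Let $\kappa_1,\ldots,\kappa_4$ be distinct. Put $E_m=e^{t\cdot\kappa_m}$, $p_m(z)=\prod_{i\ne m}(z-\kappa_i)$ and $\beta_m=1/p_m(\kappa_m)$. For any constant $C$, let
\[
\tau=C+\sum_{m}\beta_m\sum_{n\geq 1}nt_n\kappa_m^{n-1}+\sum_{j\ne m}\frac{\beta_m}{\kappa_j-\kappa_m}\,\frac{E_j}{E_m}.
\]
If $\phi=\sum_j\beta_j\p_ze^{t\cdot z}|_{z=\kappa_j}$, then $\tau$ differs from $\sum_m\beta_mE_m^{-1}p_m(\p)\phi$ by a constant. So $E_1E_2E_3E_4\tau$ is a linear combination of the Wronskians of four of the five functions $E_1,\ldots,E_4,\phi$. Every element of $\Lambda^4\C^5$ is decomposable, hence this combination is some $\tau_V$.

By Lagrange interpolation, $\sum_m\beta_m\kappa_m^i$ equals $0$ for $i=0,1,2$ and equals $1$ for $i=3$. So the middle sum in $\tau$ is $4t_4$ plus terms in $t_5,t_6,\ldots$. Therefore
\[
\tau(t_1,t_2,t_3,0,\ldots)=C+\sum_{j\ne m}\frac{\beta_m}{\kappa_j-\kappa_m}\exp\sum_{n=1}^3(\kappa_j^n-\kappa_m^n)t_n
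\]
is a finite sum of exponentials that solves (\ref{hirota}). Suppose that it gave the same $u$ as a Grassmannian soliton $\tau_{V'}$. By (\ref{reduce}) and Proposition \ref{Punique}(a), $\tau$ and $\tau_{V'}$ would agree, in all the variables, up to a constant and the exponential of a linear form. Then $\tau$ would be a sum of pure exponentials in $t_4$ as well, which it is not.
\end{example}

\begin{remark}\rm
The variable $t_1$ in Theorem \ref{TKP} cannot be replaced by $t_n$, $n\geq2$, since all solutions $u$ of the $n$-KdV hierarchy are independent of $t_n$. The decay assumption in (b) cannot be omitted, as $u=-2t_1/(3t_3)$ and $u=-t_1^2/(2t_2^2)$ solve (\ref{KP}). For solutions with $g\neq0$ we prove only Lemma \ref{Lpoles} and do not claim a classification; the rational ones were studied by Veselov \cite{V}.
\end{remark}

\section{Quasi-polynomial solutions of MKP}\label{SMKP}

To pass from $\tau_m$ to $\tau_{m+1}$ we need all eigenfunctions that lie in $\F_0$.

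\begin{lemma}\label{Leigen}
Let $V\subset\PP$ be finite-dimensional, and let $B_j$ be the operators attached to $\tau_V$. If $\psi\in\F_0$ satisfies $\p_j\psi=B_j\psi$ for all $j\in J$, then $\psi=P_V\phi$ for some $\phi\in\PP$.
\end{lemma}
\begin{proof}
Choose a monic $r\in\C[z]$ whose kernel $N$ in $\PP$ contains $V$. Division with remainder gives $r(\p)=TP_V$, and (\ref{inter}) implies $(\p_j-\p^j)T=T(\p_j-B_j)$. So $\eta=T\psi$ satisfies $\p_j\eta=\p^j\eta$ for $j\in J$. It has no poles, because at a pole of order $n$ the function $\p^2\eta$ has a pole of order $n+2$, and $\p_2\eta$ has one of order at most $n+1$. Thus $\eta\in\E_0=K\otimes\PP$, and the equations give $\eta\in\PP$.

Choose $\phi_0\in\PP$ with $r(\p)\phi_0=\eta$. Then $\psi-P_V\phi_0$ lies in the kernel of $T$. Let $\phi_i'$ be a basis of a complement to $V$ in $N$. The $P_V\phi_i'$ are independent over $K$, and their number is the order of $T$, so they form a basis of this kernel. Hence $\psi=P_V\phi_0+\sum c_iP_V\phi'_i$ with $c_i\in K$. Applying $\p_j-B_j$ shows that $\p_jc_i=0$ for all $j\in J$, so $c_i\in\C$.
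\end{proof}

\begin{theorem}\label{TMKP}
Let $\tau_0,\tau_1,\ldots$ be a finite or infinite sequence of at least two non-zero elements of $\E_0$. Consider the formula
\begin{equation}\label{flag}
\tau_m=G\cdot W(\phi_1,\ldots,\phi_{k+m}),\qquad m=0,1,\ldots,
\end{equation}
where $k\ge0$, the $\phi_i\in\PP$ are linearly independent, and $G$ does not depend on $m$.\\
(a) For $J=\{2,3\}$, the equations (\ref{M1}), (\ref{M2}) hold for all consecutive pairs if and only if (\ref{flag}) holds with $G=ce^{at_1}$, $c\in K$, $a\in\C$.\\
(b) For $J=\{2,3,\ldots\}$ and $\tau_m\in\C[[t_1,t_2,\ldots]]$, the MKP hierarchy (\ref{MKP}) holds if and only if (\ref{flag}) holds with $G=c_0\exp\sum_{j\geq1}c_jt_j$, $c_j\in\C$.\\
(c) For $J=\{2\}$, two coprime elements $\tau_0,\tau_1\in A$ satisfy the single equation (\ref{M1}) if and only if they have the form (\ref{flag}) with $G=ce^{at_1}$, $c\in K$, $a\in\C$.
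\end{theorem}

A sequence indexed by $\mathbb{Z}$ is a solution exactly when all its tails are, so the theorem covers this case too.
\medskip

\begin{proof}
A common factor $G$ of the stated form changes neither the ratios $\tau_{m+1}/\tau_m$ nor the $B_j$, $j\in J$. So the ``if'' parts follow from Section \ref{Sbil}.

For the converse we first show that $\tau_0=G\tau_V$. Put $\psi=\tau_1/\tau_0$. In case (a), the commutator (\ref{comm}) kills $\psi$, so $\p h(\tau_0)=0$ and Theorem \ref{TKP}(a) applies. In case (b) we use Theorem \ref{TKP}(c). In case (c), let $p^n$ exactly divide $\tau_0$, with $n\geq1$. By coprimality, $\psi$ has a pole of order exactly $n$ at $p$. The coefficient of $\xi^{-n-2}$ in $H\psi=0$ gives $n(n+1)=2n$, so $n=1$. Now (\ref{local1}) and (\ref{local2}), with $z=0$, $\alpha\ne0$ and $\alpha'=\beta'=0$, give $\dot v=2u_1$. So $\tau_0$ satisfies the locus condition, and Proposition \ref{PDarboux} applies.

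Suppose now that $\tau_m=G\cdot W(\phi_1,\ldots,\phi_{k+m})$, and let $V_m$ be the span of these $\phi_i$. By Lemma \ref{Leigen}, $\tau_{m+1}/\tau_m=P_{V_m}\phi$ with $\phi\in\PP$, and $\phi\notin V_m$ since $\tau_{m+1}\neq0$. This is (\ref{flag}) for $m+1$, with $\phi_{k+m+1}=\phi$.
\end{proof}

\begin{example}\rm
Coprimality is needed in (c). The polynomials $\tau_0=x(x^2-1)$ and $\tau_1=(x^2-1)^3$ satisfy (\ref{M1}). At the prime $x-1$ we have $v=0$ and $u_1=9/2$, so (\ref{locus}) fails. If $\tau_0$ were equal to $G\tau_V$, then $P_V(z)$ would have a simple pole at this prime and be killed by $H_z$, contrary to (\ref{local1}) and (\ref{local2}).
\end{example}

\section{Quasi-polynomial solutions of $n$-KdV and $n$-MKdV}\label{SKdV}

Let $n\ge2$. As in \cite{KL}, Section 7, a tau-function of the $n$-KdV hierarchy is a KP tau-function such that $\p_{jn}\tau/\tau$ is constant for every $j\geq 1$. A solution of the $n$-MKdV hierarchy is a solution $(\tau_m)_{m\in\mathbb{Z}}$ of MKP in which $\tau_{m+n}$ is a constant multiple of $\tau_m$. For $\mu_i\in\C$ and $f_i\in\C[z]$ consider the functions
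\begin{equation}\label{chains}
\phi_{i,j}=\Res\frac{f_i(z)}{(z^n-\mu_i)^j}\,e^{t\cdot z}dz,\qquad 1\le i\le\ell,\quad1\le j\le m_i .
\end{equation}
They satisfy $(\p^n-\mu_i)\phi_{i,j}=\phi_{i,j-1}$, where $\phi_{i,0}=0$. Every element of $\PP$ killed by $(\p^n-\mu)^m$ comes from a fraction $f(z)/(z^n-\mu)^m$. By the Jordan normal form, the finite-dimensional $\p^n$-invariant subspaces of $\PP$ are therefore exactly those with a basis of the form (\ref{chains}).

\begin{theorem}\label{TKdV}
Consider formal series that are quasi-polynomials in $t_1$ in the sense of Theorem \ref{TKP}(c), and let $G$ denote a factor $c_0\exp\sum_{j\ge1}c_jt_j$.\\
(a) The tau-functions of the $n$-KdV hierarchy in this class are the products $G\tau_V$, where $V$ has a basis of the form (\ref{chains}).\\
(b) The solutions of the $n$-MKdV hierarchy in this class are given, up to constant factors, by
\[
\tau_m=G\cdot W(\phi_{1,1},\ldots,\phi_{\ell,m_\ell},\theta_1,\ldots,\theta_m),\qquad0\le m\le n-1.
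\]
Here the functions (\ref{chains}) form a basis of a space $V$, and $\theta_1,\ldots,\theta_n$ is any basis of the $n$-dimensional space $\{\phi\in\PP\,|\,\p^n\phi\in V\}$ modulo $V$.\\
(c) In Theorem \ref{TKP}(a) and (b), the solution $u$ is independent of $t_2$ (the KdV equation), resp. of $t_3$ (the Boussinesq equation), if and only if the reduced space $V$ has a basis (\ref{chains}) with $n=2$, resp. $n=3$.
\end{theorem}
\begin{proof}
Part (c) and the necessity in (a) follow from Theorem \ref{TKP} and Proposition \ref{Punique}(b). Conversely, if $\p^nV\subset V$, then $\p_{jn}\tau_V={\rm tr}(\p^{jn}|_V)\,\tau_V$.

For (b), Theorem \ref{TMKP}(b) gives $\tau_m=G\tau_{V_m}$ for a flag $V_0\subset V_1\subset\cdots$. Since $\tau_{V_n}$ is proportional to $\tau_{V_0}$, their wave functions are equal, that is, $P_{V_n}=P_{V_0}\p^n$. Hence $V_n$ is the preimage of $V_0$ under $\p^n$. The inclusion $V_0\subset V_n$ then says that $V=V_0$ is $\p^n$-invariant.

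Conversely, let $\p^nV\subset V$. The operator $\p^n$ maps $\PP$ onto itself with an $n$-dimensional kernel, so $V_0=V$ has codimension $n$ in its preimage $V_n$. Choose any complete flag between them, and continue it by letting $V_{m+n}$ be the preimage of $V_m$ for all $m\geq0$. Applying (\ref{reduce}) $n$ times with $\kappa=0$, we see that $\tau_{V_{m+n}}$ is proportional to $\tau_{V_m}$. Thus the $G\tau_{V_m}$ form a periodic solution of (\ref{MKP}), which extends by periodicity to all $m\in\mathbb{Z}$.
\end{proof}

\end{document}
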